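\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ht}{\mathrm{H}}
\newcommand{\Tt}{\mathrm{T}}
\newcommand{\SEu}{\mathrm{SE}^{\mathrm{(ul)}}}
\newcommand{\SEd}{\mathrm{SE}^{\mathrm{(dl)}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Massive MIMO in Infinite Networks: How Fast Can the Spectral Efficiency Grow, and With How Many Users?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under uncorrelated Rayleigh fading, the spectral efficiency (SE) of massive MIMO with pilot-based linear processing saturates as the number of antennas, $M$, grows. Bj\"ornson, Larsson, and Debbah computed this limit and maximized it over the numbers of users and pilots. This paper determines the capacity to first order in networks with power-law pathloss, including their infinite hexagonal grid, when the users move and their positions are known throughout the network. If $T$ of the $S$ symbols in a frame are uplink symbols, then every cell can simultaneously attain $\frac{T^2}{2S}\log_2M$ bit/s/Hz in the uplink and $\frac{T(S-T)}{S}\log_2M$ in the downlink, up to $o(\log M)$. The base stations exchange neither data nor small-scale fading information, and no symbol is reserved for pilots. No scheme with $M^{o(1)}$ users per cell does better, even in an isolated cell. Unless the pathloss exponent is an even integer, the optimum is attainable if and only if the number of users per cell tends to infinity, however slowly. For even exponents, $\ln M$ users suffice. Without any position knowledge, the earlier limit can still be almost doubled in the uplink.
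\end{abstract}

\section{Introduction}

A base station (BS) with $M$ antennas can serve many user equipments (UEs) at once, but it must learn their channels within a frame of $S$ symbols, from pilots that other cells also use \cite{Marzetta}. Bj\"ornson, Larsson, and Debbah \cite{BLD} studied the resulting spectral efficiency (SE) under uncorrelated Rayleigh fading, power control, and random UE positions. For linear processing with pilot reuse factor $\beta$, their Corollary~3 shows that the best number of UEs per cell approaches $S/(2\beta)$ as $M\to\infty$. Half of the frame then consists of pilots, and the SE of cell $j$ tends to
\begin{equation}\label{eq:old}
\frac{S}{4\beta}\log_2\bigg(1+\frac{1}{\sum_{l\in\mathcal L_j(\beta)\setminus\{j\}}\mu^{(2)}_{jl}}\bigg).
\end{equation}
Here $\mathcal L_j(\beta)$ is the set of cells that share pilots with cell $j$, and $\mu^{(2)}_{jl}$ is the second moment of the relative channel gain from cell $l$ to BS $j$. The capacity is left open in \cite{BLD}.

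Later work obtained unbounded SEs in three ways. Multi-cell MMSE processing needs linearly independent channel covariance matrices \cite{BHS}, which excludes uncorrelated fading. Large-scale fading decoding needs the BSs to pool their received signals \cite{AAM}. Decoding the contaminating signals needs neither \cite{MMM,MMMO}, and is the closest result for the present fading model. However, when the signals of $L$ cells are all decoded, these cells share one coefficient of $\log_2M$, or \emph{pre-log}, of at most $S/4$. The pre-log per cell thus vanishes as $L\to\infty$. For large noncoherent networks, the SE is known to saturate in the transmit power under certain restrictions on the inputs \cite{LHA,VKV}.

Interference alignment \cite{CJ} gives a fraction $K/(K+1)$ of the interference-free degrees of freedom in cellular uplinks with $K$ UEs per cell \cite{ST,MOMK}. Those results concern finitely many cells with generic gains. With geometric pathloss, all gains of a UE are functions of just two coordinates. In an infinite network, the number of BSs that hear a UE above the estimation noise also grows polynomially with $M$.

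This paper asks: \emph{how fast can the SE of every cell grow with $M$ in an infinite network, and how many UEs and pilots does this take?} When the UE positions are known, the answer is that every cell attains the pre-logs of an isolated cell, in both directions at once. In particular, the bounded value \eqref{eq:old} is replaced by $(S/2+o(1))\log_2M$, and the constant $S/2$ is optimal. To our knowledge, no unbounded SE was previously known for this infinite network without data exchange. The contributions are organized as follows:

\begin{itemize}
\item Section~\ref{sec:model} gives the model and states what is assumed beyond \cite{BLD}.
\item Section~\ref{sec:SE} proves upper bounds for all codes and constructs a scheme that meets them to first order.
\item Section~\ref{sec:opt} determines the optimal numbers of UEs and pilots. It also improves \eqref{eq:old} without additional knowledge.
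\item Section~\ref{sec:concl} summarizes the results and what remains open.
\end{itemize}

\section{System Model}\label{sec:model}

The set $\mathcal L$ of cells is finite or countably infinite. BS $j$ is located at $\vect b_j\in\mathbb R^2$ and serves $K$ single-antenna UEs. UE $u$ belongs to cell $l(u)$ and has position $\vect z_u$. Its channel to BS $j$ is
\[
\vect h_{ju}\sim\mathcal{CN}\big(\vect 0,d_j(\vect z_u)\vect I_M\big),\qquad d_j(\vect z)=\|\vect z-\vect b_j\|^{-\kappa},\qquad\kappa>2.
\]
Given the positions, the channels are independent across links and frames. They are constant within a frame and unknown a priori. Each frame has $T\ge1$ uplink (UL) symbols followed by $S-T\ge0$ downlink (DL) symbols. We assume that for some $r\in(0,1)$:
\begin{itemize}
\item[(A1)] The BSs are at least $r$ apart. Every UE is within distance $1$ of its own BS and at least $r$ from every BS.
\item[(A2)] The positions are independent across UEs and i.i.d.\ across frames. The law of each $\vect z_u$ has density at least $r$ on some disk of radius $r$.
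\end{itemize}
The hexagonal grid with uniform positions in \cite[Sec.~IV]{BLD} satisfies both conditions with $r=0.14$. Since $r$ is arbitrary, a very small range of movement is enough.

Throughout, $C$ denotes constants that do not depend on $M$ or $K$, and $\|\cdot\|$ is the Euclidean or spectral norm. The relative gains are $a_{ju}=d_j(\vect z_u)/d_{l(u)}(\vect z_u)$. By (A1), $d_{l(u)}(\vect z_u)\ge1$, and counting BSs in annuli gives, for $w\ge0$,
\begin{equation}\label{eq:tail}
a_{ju}\le d_j(\vect z_u)\le\frac{C}{(1+\|\vect b_j-\vect b_{l(u)}\|)^{\kappa}},\qquad
\sum_{l:\|\vect b_l-\vect b_j\|\ge w}\frac1{(1+\|\vect b_j-\vect b_l\|)^{\kappa}}\le C(1+w)^{2-\kappa}.
\end{equation}

\subsection{Uplink}

With the power control $p_u=\rho/d_{l(u)}(\vect z_u)$ of \cite{BLD}, BS $j$ receives
\[
\vect Y_j=\sum_u\sqrt{p_u}\,\vect h_{ju}\vect x_u^{\Tt}+\vect N_j\in\mathbb C^{M\times T}.
\]
The noise entries are independent $\mathcal{CN}(0,\sigma^2)$, and $\E\|\vect x_u\|^2\le T$ on average over frames. Given the positions and inputs, the transposed rows of $\vect Y_j$ are i.i.d.\ $\mathcal{CN}(\vect 0,\boldsymbol\Sigma_j)$ with
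\begin{equation}\label{eq:Sigma}
\boldsymbol\Sigma_j=\sigma^2\vect I_T+\rho\sum_ua_{ju}\vect x_u\vect x_u^{\Ht}.
\end{equation}
The sample covariance $\widehat{\boldsymbol\Sigma}_j=\vect Y_j^{\Tt}\vect Y_j^*/M$ therefore satisfies, conditionally,
\begin{equation}\label{eq:sample}
\E\widehat{\boldsymbol\Sigma}_j=\boldsymbol\Sigma_j,\qquad\E\|\widehat{\boldsymbol\Sigma}_j-\boldsymbol\Sigma_j\|_F^2=(\mathrm{tr}\,\boldsymbol\Sigma_j)^2/M.
\end{equation}

\subsection{Downlink}

BS $l$ sends $\vect W_l\in\mathbb C^{M\times(S-T)}$, with $\E\|\vect W_l\|_F^2\le K\rho(S-T)$ on average over frames. UE $u$ receives $\sum_l\vect h_{lu}^{\Tt}\vect W_l$ plus independent $\mathcal{CN}(0,\sigma^2)$ noise.

\subsection{Codes}

Every UE has an UL message and a DL message, and all messages are independent. The \emph{state} consists of the UE positions and shared random choices, and all nodes know it causally. Random codebooks are allowed, and the upper bounds count them as part of the state.

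A UE encodes its UL message using the state. A BS forms $\vect W_l$ from the state, the DL messages of its own cell, and its own UL observations. Each receiver decodes from its own observations, the messages it sends, and the state. Rates are achievable if, for fixed $M$, the error probability of each UE vanishes as the number of frames grows. The sum rates of cell $j$, in bit/s/Hz, are $\SEu_j$ and $\SEd_j$.

\begin{remark}[Additional Assumptions]
The achievability theorem assumes three things beyond \cite{BLD}. First, the pathloss is a power law, which \cite{BLD} assumes only in its Section~IV. Second, the positions vary through mobility, so that $u$ is the same terminal in every frame. Third, all nodes know the positions. In \cite{BLD}, a UE knows only its own pathloss, although the DL power control there depends on all positions. The positions may stay constant over any fixed number of frames, since interleaving restores (A2). The upper bounds do not use (A2).
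\end{remark}

\section{Maximal Per-Cell Spectral Efficiency}\label{sec:SE}

\subsection{Upper Bounds}

The bounds count the real parameters that determine a receiver's observation. This principle is familiar from Bayesian asymptotics \cite{CB} and its application to large arrays \cite{YC}. We need a version that is explicit in $K$.

\begin{lemma}\label{lem:count}
Let $\boldsymbol\theta\in\mathbb R^D$ be random and, given $\boldsymbol\theta$, let $Z\sim\mathcal{CN}(\vect m_\theta,\vect R_\theta)$. Suppose that $\vect R_\theta\succeq\sigma^2\vect I$ and
\[
\sigma^{-2}\|\vect m_\theta-\vect m_{\theta'}\|^2+\sigma^{-4}\|\vect R_\theta-\vect R_{\theta'}\|_F^2\le\|\boldsymbol\theta-\boldsymbol\theta'\|^2.
\]
Then $I(\boldsymbol\theta;Z\,|\,\lfloor\boldsymbol\theta\rfloor)\le D\log_2e$ and $I(\boldsymbol\theta;Z)\le\sum_i\log_2(1+\E|\theta_i|)+CD$.
\end{lemma}
\begin{IEEEproof}See the appendix.\end{IEEEproof}

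\begin{theorem}\label{thm:conv}
All achievable SEs satisfy, for every cell $j$ and every other cell $l$,
\begin{align}
\SEu_j&\le\frac{T^2}{2S}\log_2M+C\log_2(2K),\label{eq:cu}\\
\SEd_j&\le\frac{T(S-T)}{S}\log_2M+C\log_2(2K),\label{eq:cd}\\
\SEu_j+\frac1K\SEu_l&\le\frac{T^2}{2S}\log_2M+C\log_2(2K).\label{eq:ck}
\end{align}
The constant in \eqref{eq:ck} may depend on $j$ and $l$.
\end{theorem}
\begin{IEEEproof}See the appendix.\end{IEEEproof}

Bounds \eqref{eq:cu} and \eqref{eq:cd} also apply to an isolated cell. The rest of this section shows that an infinite network attains them to first order.

\subsection{Signaling Without Dedicated Pilots}

The sample covariance has $T^2$ real dimensions, a fact also exploited in activity detection \cite{FHJC}. We let all of them carry data. Let $\vect v_1,\dots,\vect v_{T^2}$ be the unit vectors $\vect e_1,\dots,\vect e_T$, followed by $(\vect e_\tau+\vect e_{\tau'})/\sqrt2$ and $(\vect e_\tau+\mathrm i\vect e_{\tau'})/\sqrt2$ for $\tau<\tau'$. The matrices $\vect v_\tau\vect v_\tau^{\Ht}$ form a real basis of the Hermitian matrices.

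Divide the UEs of each cell as evenly as possible into $T^2$ classes. An active UE of class $\tau$ and an active BS send
\begin{equation}\label{eq:signal}
\vect x_u=\sqrt{\frac{1+\xi_u}{2}}\,\vect v_\tau,\qquad
\vect W_l=\frac{c}{\sqrt M}\sum_{\tau=1}^T\vect Y_l^*\vect e_\tau\vect s_{l\tau}^{\Tt}.
\end{equation}
Here $\xi_u\in[-\frac12,\frac12]$ is UL data and $\vect s_{l\tau}\in\mathbb C^{S-T}$ is DL data. The state determines which nodes are active, and the others send zero. Given the state, the DL data are independent of the UL signals and the fading, and each of their real coordinates has mean square at most $1$.

\begin{lemma}\label{lem:eff}
For a suitable constant $c>0$, the signals \eqref{eq:signal} meet the power constraints and create the following real channels. For each class $\tau$, BS $j$ can compute
\begin{equation}\label{eq:ul}
y_j=\sum_{u\text{ active, in class }\tau}a_{ju}\xi_u+n_j.
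\end{equation}
For each $\tau\le T$ and each of the $2(S-T)$ real coordinates $s_l$ of $\vect s_{l\tau}$, every active UE $u$ of class $\tau$ can compute
\begin{equation}\label{eq:dl}
y_u=\sum_{l\text{ active}}a_{lu}s_l+n_u.
\end{equation}
Given the state, $\E n_j^2\le CK^2/M$ and $\E n_u^2\le CK/M$.
\end{lemma}
\begin{IEEEproof}See the appendix.\end{IEEEproof}

A frame thus contains $T^2$ real UL channels and $2T(S-T)$ real DL channels. It suffices to deliver $(\frac12-o(1))\log_2M$ bits per cell on each of them.

\subsection{Separating a UE From All Other BSs}

Fix $\delta\in(0,1)$ and $A>0$. For positions $\vect z^1,\dots,\vect z^m$ in cell $l$, let $\vect D_j$ be the diagonal matrix with entries $d_j(\vect z^i)/d_l(\vect z^i)$. Call this tuple \emph{$n$-separating} if there are real $m\times n$ matrices $\boldsymbol\Phi$ and $\vect G$, each with orthonormal columns, such that
\begin{equation}\label{eq:sep}
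\boldsymbol\Phi^{\Tt}\vect G\text{ is diagonal with diagonal entries}\ge M^{-\delta},\qquad
\|\boldsymbol\Phi^{\Tt}\vect D_j\vect G\|\le M^{-A}\quad\text{for all }j\ne l.
\end{equation}
A UE that precodes with $\vect G$ over these positions reaches the subspace spanned by $\boldsymbol\Phi$ at its own BS, and almost avoids it at every other BS. The next lemma is the main technical step. It shows that this subspace can occupy a constant fraction of $\mathbb R^m$, even with infinitely many other BSs.

\begin{lemma}\label{lem:sep}
Fix $0<\gamma\le\delta/10$ and put $m=\lceil\gamma\ln M\rceil$. For each cell $l$ there is an $\varepsilon>0$ such that the following holds for all large $M$, with $n=\lceil\varepsilon\ln M\rceil$ if $\kappa$ is not an even integer and $n=1$ otherwise. Every UE $u$ of the cell has a random $m$-tuple that is $n$-separating with probability at least $r^3/8$, and a uniformly chosen entry of this tuple has the law of $\vect z_u$.
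\end{lemma}
\begin{IEEEproof}See the appendix.\end{IEEEproof}

\subsection{Aligning Many Cells}

Consider the set $\mathcal U$ of UEs in finitely many cells. Suppose that each $u\in\mathcal U$ has an $n_u$-separating tuple $(\vect z_u^i)_{i\le m}$, where $n_u=0$ is allowed, with matrices $\boldsymbol\Phi_u$ and $\vect G_u$. Denote the columns of $\vect G_u$ by $\vect g_u^i$, and complete the columns of $\boldsymbol\Phi_u$ to an orthonormal basis $\boldsymbol\phi_u^1,\dots,\boldsymbol\phi_u^m$.

Put $\Omega=\{1,\dots,m\}^{\mathcal U}$. A \emph{superframe} consists of one \emph{virtual frame} for each $\iota\in\Omega$, in which UE $u$ is at $\vect z_u^{\iota_u}$. Let $\bar{\vect D}_{ju}$ be the diagonal matrix of the gains $a_{ju}$ over these frames.

We confine the interference with a checksum. The idea comes from Ebert's hat game \cite{Ebert,LS}, in which all wrong guesses are concentrated on a small covering code. Give each UE a label $\lambda_u\in\mathbb Z_Q$, fix $\chi_0\in\mathbb Z_Q$, and define
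\[
\chi(\omega)=\chi_0+\sum_{u\in\mathcal U}\lambda_u\mathbf 1\{\omega_u\le n_u\}\pmod Q,\qquad\omega\in\Omega.
\]
UE $u$ is \emph{eligible} at $\omega$ if $\omega_u\le n_u$ and $\chi(\omega)=\lambda_u\ne0$. For each $\omega$, each cell, and each class, select the first eligible UE if there is one. Let $\Omega_u$ be the set of $\omega$ at which $u$ is selected. With tensor factors placed in the order of the UEs, the matrices
\[
\bar{\boldsymbol\Phi}=\Big[\bigotimes_{u'}\boldsymbol\phi_{u'}^{\omega_{u'}}\Big]_{\omega:\chi(\omega)\ne0},\qquad
\bar{\vect G}_u=\Big[\vect g_u^{\omega_u}\otimes\bigotimes_{u'\ne u}\boldsymbol\phi_{u'}^{\omega_{u'}}\Big]_{\omega\in\Omega_u}
\]
have orthonormal columns.

\begin{lemma}\label{lem:align}
For $j\ne l(u)$, the matrix $\bar{\boldsymbol\Phi}^{\Tt}\bar{\vect D}_{ju}\bar{\vect G}_u$ has norm at most $M^{-A}$. For $j=l(u)$, its $(\omega',\omega)$ entry is zero if $\omega'\ne\omega$, and at least $M^{-\delta}$ if $\omega'=\omega$.
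\end{lemma}
\begin{IEEEproof}
The matrix $\bar{\vect D}_{ju}$ acts only on tensor factor $u$. The entry therefore vanishes unless $\omega'$ and $\omega$ agree outside $u$. If they do and $\omega'_u>n_u$, then $\chi(\omega')=\chi(\omega)-\lambda_u=0$, so $\omega'$ does not index a column of $\bar{\boldsymbol\Phi}$. Apart from zero rows, the matrix is thus a submatrix of a direct sum of copies of $\boldsymbol\Phi_u^{\Tt}\vect D_j\vect G_u$. Now apply \eqref{eq:sep} and $\vect D_{l(u)}=\vect I$.
\end{IEEEproof}

These bounds do not depend on the number of cells, which is what makes an infinite network tractable. Superframes are assembled from the actual frames by matching states, as in ergodic interference alignment \cite{NGJV}. This leads to the main result.

\begin{theorem}\label{thm:ach}
Let $K=K(M)$ satisfy $\log K=o(\log M)$. Suppose either that $K\to\infty$ and $\kappa$ is not an even integer, or that $K\ge\ln M$. Then there are schemes that achieve, in the UL and DL of all cells simultaneously,
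\begin{equation}\label{eq:main}
\lim_{M\to\infty}\frac{\SEu_j}{\log_2M}=\frac{T^2}{2S},\qquad
\lim_{M\to\infty}\frac{\SEd_j}{\log_2M}=\frac{T(S-T)}{S},\qquad j\in\mathcal L.
\end{equation}
\end{theorem}
\begin{IEEEproof}See the appendix.\end{IEEEproof}

\section{Optimizing the Number of UEs and Pilots}\label{sec:opt}

\subsection{Known Positions}

\begin{corollary}\label{cor:K}
Let $|\mathcal L|\ge2$ and $\log K=o(\log M)$, and suppose that $\kappa$ is not an even integer. The optimal pre-logs \eqref{eq:main} are attainable in all cells if and only if $K\to\infty$. Their sum $T(1-\frac T{2S})$ has the maximum $S/2$, at $T=S$. The DL pre-log is largest when $T$ is an integer closest to $S/2$.
\end{corollary}
\begin{IEEEproof}
Optimality follows from \eqref{eq:cu} and \eqref{eq:cd}, and sufficiency from Theorem~\ref{thm:ach}. If $K$ is bounded along a subsequence, then \eqref{eq:ck} prevents two cells from both having the UL pre-log $T^2/(2S)$. The remaining claims maximize quadratics in $T$.
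\end{IEEEproof}

No fixed number of UEs is therefore optimal. The half-frame rule of \cite{BLD} survives in the DL, but the training half can carry UL data at no first-order cost.

As an example, take the infinite hexagonal network of \cite{BLD}, with $\kappa=3.7$ and $S=400$. With $T=400$, each cell has the pre-log $200$. This is twice the value $\max_KK(1-K/S)=100$ of an isolated cell with orthogonal pilots. With $T=200$, each cell has the DL pre-log $100$ together with the UL pre-log $50$.

\subsection{Unknown Positions}

Part of the gain requires neither mobility nor position knowledge.

\begin{proposition}\label{prop:local}
Let $T=S$ and $K=\lfloor S(S-1)/(2\beta)\rfloor\ge1$. Suppose, as in \cite{BLD}, that the UEs of cell $l$ have a common position law, with $\mu^{(2)}_{jl}=\E a_{ju}^2$, and that each UE knows only its own pathloss. For any partition of the cells into $\beta$ reuse groups, one can achieve
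\[
\SEu_j=\frac KS\log_2\bigg(1+\frac1{\sum_{l\in\mathcal L_j(\beta)\setminus\{j\}}\mu^{(2)}_{jl}+O(1/M)}\bigg).
\]
\end{proposition}
\begin{IEEEproof}
Give the $\beta$ groups disjoint sets of $K$ pairs $\tau<\tau'$, and give each UE in a cell one pair from its group's set. The UE sends $\vect x_u=\vect e_\tau+s_u\vect e_{\tau'}$ with $s_u\sim\mathcal{CN}(0,1)$. By \eqref{eq:Sigma}, the $(\tau',\tau)$ entry of $\widehat{\boldsymbol\Sigma}_j/\rho$ is the sum of $a_{ju}s_u$ over the UEs with this pair, plus an error. By \eqref{eq:tail} and \eqref{eq:sample}, the error has conditional mean zero and variance $O(1/M)$. The desired symbol has gain $1$ and is uncorrelated with the other terms. The worst-case uncorrelated noise bound gives the stated logarithm per UE and frame.
\end{IEEEproof}

Up to rounding, the limit of this SE is $2(1-1/S)$ times \eqref{eq:old}.

\section{Conclusion}\label{sec:concl}

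With mobile UEs whose positions are known, inter-cell interference costs nothing to first order, even in an infinite network with uncorrelated fading and purely geometric pathloss. The pre-logs are $T^2/(2S)$ in the UL and $T(S-T)/S$ in the DL. They require unboundedly many UEs and no dedicated pilots.

The result is asymptotic. The scheme has enormous delay, and we make no claim about practical array sizes. For even integers $\kappa$, we have shown that $K\to\infty$ is necessary and that $K\ge\ln M$ is sufficient, but we have not closed this gap. We have also not determined the capacity for static UEs or unknown positions.

\section*{Appendix: Collection of Proofs}

\textbf{Proof of Lemma~\ref{lem:count}:}
The divergence from $\mathcal{CN}(\vect m,\vect R)$ to $\mathcal{CN}(\vect m',\vect R')$, in nats, is the sum of a mean term and a covariance term. The mean term is at most $\|\vect m-\vect m'\|^2/\sigma^2$. The covariance term is at most its sum with the reverse covariance term, which is
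\[
\mathrm{tr}\big[\vect R'^{-1}(\vect R-\vect R')\vect R^{-1}(\vect R-\vect R')\big]\le\|\vect R-\vect R'\|_F^2/\sigma^4.
\]
Two parameters in the same unit cube therefore give a divergence of at most $D$. Mutual information is at most the average divergence to any fixed output law, which proves the first claim. The second follows by adding $H(\lfloor\boldsymbol\theta\rfloor)$, because an integer-valued variable $k$ satisfies
\begin{equation}\label{eq:int}
H(k)\le\log_2(1+\E|k|)+C.
\end{equation}

\medskip
\textbf{Proof of Theorem~\ref{thm:conv}:}
Consider a code of $N$ frames, indexed by $f$. We omit the $o(N)$ terms from Fano's inequality.

\emph{Bound \eqref{eq:cu}.} Let $\boldsymbol\theta_f$ be the $T^2$ coordinates of $\sqrt M\boldsymbol\Sigma_j/\sigma^2$ in an orthonormal basis of the Hermitian matrices. The observation in frame $f$ depends on the messages and the state only through $\boldsymbol\theta_f$, and Lemma~\ref{lem:count} applies. By \eqref{eq:tail}, the frame average of $\E\,\mathrm{tr}\,\boldsymbol\Sigma_j$ is at most $CK$. Jensen's inequality gives
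\begin{equation}\label{eq:total}
I(\text{UL messages, state};\vect Y_j^N)\le\sum_fI(\boldsymbol\theta_f;\vect Y_{j,f})\le N\big(\tfrac12T^2\log_2M+C\log_2(2K)\big).
\end{equation}
This proves \eqref{eq:cu}.

\emph{Bound \eqref{eq:ck}.} Let $u$ be a UE of cell $l$ with the largest UL rate, so that it sends $R_u\ge S\,\SEu_l/K$ bits per frame. Let $V$ consist of the state and all other UL messages. Let $\boldsymbol\theta_f$ now be the coordinates of $\rho\sqrt M\vect x_u\vect x_u^{\Ht}/\sigma^2$, and put $\Theta=(\lfloor\boldsymbol\theta_f\rfloor)_{f\le N}$. The first claim of Lemma~\ref{lem:count}, applied at BS $l$ given $V$, yields
\[
NR_u\le H(\Theta|V)+CN.
\]
Given $V$, BS $j$ can subtract all other terms from $\widehat{\boldsymbol\Sigma}_j$ and divide by $a_{ju}\ge1/C$. By \eqref{eq:sample}, it estimates $\boldsymbol\theta_f$ with a mean absolute error whose frame average is at most $CK$. Hence \eqref{eq:int} gives $H(\Theta|\vect Y_j^N,V)\le CN\log_2(2K)$, and so
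\[
NR_u\le I(\Theta;\vect Y_j^N|V)+CN\log_2(2K).
\]
Adding $NS\,\SEu_j\le I(V;\vect Y_j^N)$ and using \eqref{eq:total} proves \eqref{eq:ck}.

\emph{Bound \eqref{eq:cd}.} Let $V$ now consist of the state and all UL messages, and reveal it to the UEs of cell $j$. Given $V$, the channels, observations, and DL messages of different BSs are independent. The other BSs thus contribute independent noise, and removing it cannot reduce the mutual information. Let the UEs cooperate. They then observe $\vect Z=\vect H^{\Tt}\vect W_j+\text{noise}$, where $\vect H\in\mathbb C^{M\times K}$ contains their channels to BS $j$.

Given $V$, Gaussian conditioning gives $\vect H=\vect Y_j\vect F+\widetilde{\vect H}$ in each frame, with $\vect F\in\mathbb C^{T\times K}$ determined by $V$. The errors $\widetilde{\vect H}$ are independent across frames, and independent of the DL messages and all observations of BS $j$. Their rows are i.i.d.\ Gaussian with a covariance $\boldsymbol\Psi\preceq r^{-\kappa}\vect I_K$.

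Conditioned also on these messages and observations, the matrices $\vect Z$ are independent and Gaussian, with
\[
\text{mean }\ \vect F^{\Tt}\vect Y_j^{\Tt}\vect W_j,\qquad\text{covariance }\ (\vect W_j^{\Tt}\vect W_j^*)\otimes\boldsymbol\Psi+\sigma^2\vect I.
\]
The columns of the mean lie in the range of $\vect F^{\Tt}$, which has dimension at most $T$. Apply Lemma~\ref{lem:count} given $V$, with two groups of parameters.

The first group consists of at most $2T(S-T)$ orthonormal real coordinates of the mean, divided by $\sigma$. Since $\E\|\vect Y_j\vect F\|_F^2\le MKr^{-\kappa}$, the Cauchy--Schwarz inequality bounds their mean magnitudes by $CK\sqrt M$ on frame average. The second group consists of the $(S-T)^2$ coordinates of $\sqrt Kr^{-\kappa}\vect W_j^{\Tt}\vect W_j^*/\sigma^2$, for which the corresponding bound is $CK^{3/2}$. Summing over frames and using Jensen's inequality proves \eqref{eq:cd}.

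\medskip
\textbf{Proof of Lemma~\ref{lem:eff}:}
We have $\|\vect x_u\|^2\le3/4$, so $\mathrm{tr}\,\boldsymbol\Sigma_j\le CK$ by \eqref{eq:tail}. It follows that $\E\|\vect W_l\|_F^2\le c^2CK(S-T)$, and a small constant $c$ meets the DL constraint.

The coefficient of $\vect v_\tau\vect v_\tau^{\Ht}$ in $2(\boldsymbol\Sigma_j-\sigma^2\vect I)/\rho$ is $\sum_ua_{ju}(1+\xi_u)$, summed over the active UEs of class $\tau$. Use $\widehat{\boldsymbol\Sigma}_j$ in place of $\boldsymbol\Sigma_j$ and subtract the known $\sum_ua_{ju}$. With \eqref{eq:sample}, this gives \eqref{eq:ul}.

For the DL, condition on the state and all data. The variable $\vect h_{lu}^{\Tt}\vect Y_l^*\vect e_{\tau'}/\sqrt M$ has mean $\sqrt{Mp_u}\,d_l(\vect z_u)[\vect x_u]_{\tau'}^*$ and variance $d_l(\vect z_u)[\boldsymbol\Sigma_l]_{\tau'\tau'}$. These variables are independent for different $l$. For a UE of class $\tau\le T$, the mean vanishes unless $\tau'=\tau$. The UE therefore receives
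\[
c\sqrt{M\rho\,d_{l(u)}(\vect z_u)}\;\|\vect x_u\|\sum_la_{lu}\vect s_{l\tau}^{\Tt}
\]
plus an error, whose mean square averaged over the data is at most $CK$ by \eqref{eq:tail}. The UE knows the prefactor, which is at least $c\sqrt{M\rho}/2$. Dividing by it gives \eqref{eq:dl}.

\medskip
\textbf{Proof of Lemma~\ref{lem:sep}:}
\emph{Step 1: the tuple.} Choose coordinate axes such that no two BSs have the same first coordinate. This excludes only countably many directions. The disk in (A2) contains an axis-parallel square of side $r/2$ at distance at least $r/4$ from the horizontal line through $\vect b_l$. Let $\vect z^0$ be uniform on the left half of this square, and put
\[
\vect z^i=\vect z^0+(t_i,0),\qquad t_i=i\Delta/m,\qquad1\le i\le m,
\]
where $\Delta\le r/4$ is chosen in Step 3.

Each $\vect z^i$ lies in the square and has density at most $8/r^2$. The law of $\vect z_u$ thus dominates $r^3/8$ times the average law of the $\vect z^i$. Use this tuple with probability $r^3/8$. Otherwise, use $m$ copies of one point drawn from the normalized remainder. It remains to show that the first tuple is $n$-separating for every $\vect z^0$.

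Let $c_j$ be $\vect b_j-\vect z^0$, read as a complex number, and put $\alpha=\kappa/2>1$. On the line $\vect z^0+(t,0)$, the gain $d_j$ equals
\[
f_j(t)=q_j(t)^{-\alpha},\qquad q_j(t)=(t-c_j)(t-c_j^*).
\]
We have $|c_j|\ge r$, $|c_l|\le1$, and $|c_l-c_l^*|\ge r/2$. For $j\ne l$, both roots of $q_j$ are at distance at least $\max\{|\mathrm{Re}(c_j-c_l)|,|c_j|-1\}$ from $c_l$. Hence there is a $\varrho\in(0,1]$, depending only on the cell, such that all roots other than $c_l$ are at least $2\varrho$ from $c_l$.

Write $\|F\|_x$ for the maximum of $|F|$ on the complex disk $|t|\le x$. A polynomial $P$ satisfies
\begin{equation}\label{eq:growth}
\|P\|_{x'}\le(x'/x)^{\deg P}\|P\|_x\qquad\text{for }x'\ge x.
\end{equation}

\emph{Step 2: finitely many BSs cannot imitate BS $l$.} For $R\ge2$, let $J$ be the finite set of $j\ne l$ with $\|\vect b_j-\vect b_l\|\le2R+1$. Let $v$ and $v_j$ be polynomials of degree less than $n$, and $P$ a polynomial of degree less than $d$. We claim that, if $\alpha\notin\mathbb Z$ or $n=1$, then
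\begin{equation}\label{eq:claim}
F_0=f_lv+\sum_{j\in J}f_jv_j+P\quad\text{satisfies}\quad\|F_0\|_\Delta\ge e^{-C_Rn-C_0d}\|v\|_\Delta.
\end{equation}
The constants may depend on the cell and on $\Delta$, but not on $u$, $\vect z^0$, $n$, or $d$. Moreover, $C_0$ does not depend on $R$. Their values may change from line to line.

We eliminate the terms one at a time by differentiation, a classical device in Hermite--Pad\'e approximation. Suppose that each remaining term with index $i$ is $q_i^{-\alpha-k}$ times a polynomial of degree less than $\nu$, and that the polynomial term has degree less than $\nu+d$. Initially, $k=0$ and $\nu=n$. To eliminate $j\in J$, apply the operator
\begin{equation}\label{eq:op}
F\longmapsto q_j^{\nu-\alpha-k}\,\frac1{\nu!}\frac{\mathrm d^\nu}{\mathrm dt^\nu}\big(q_j^{\alpha+k}F\big),
\end{equation}
which has polynomial coefficients and annihilates term $j$. Differentiating $q_j^xq_i^y$ times a polynomial lowers both exponents by $1$ and raises the degree by at most $3$. The degree of the polynomial term rises by at most $\nu$ in total. The stated form is therefore preserved, with $(k,\nu)$ replaced by $(k+\nu,4\nu)$.

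After all of $J$ has been eliminated, $k\le\nu=4^{|J|}n$. Remove the polynomial term by differentiating $\nu+d$ times and dividing by $(\nu+d)!$. The result is
\[
\widetilde F=q_l^{-\alpha-\tilde k}\,\tilde v,\qquad\tilde k\le2\nu+d,\qquad\deg\tilde v\le2\nu+d,
\]
where the polynomial $\tilde v$ depends only on $v$.

Apply Cauchy's estimate on nested disks. Reduce the radius by a total of $\Delta/4$ for the operators \eqref{eq:op}, and by another $\Delta/4$ for the last derivative. On these disks, $|q_j|$ is bounded above and below, by constants independent of $R$ when $j=l$. This gives
\begin{equation}\label{eq:upper}
\|\tilde v\|_{\Delta/2}\le e^{C_Rn+C_0d}\|F_0\|_\Delta.
\end{equation}

For a lower bound, follow the term $f_lv$ through the same operators near $c_l$. Since they have polynomial coefficients, any choice of branches gives the same $\tilde v$. Each intermediate function has the form
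\[
\varphi=(t-c_l)^{-\zeta}\sum_{i\ge0}\varphi_i(t-c_l)^i,
\]
where $\zeta$ equals $\alpha$ plus the number of derivatives taken so far. Define $\mathcal N(\varphi)=\sum_i|\varphi_i|\varrho^i$, and use the same notation with $\zeta=0$ for polynomials. Two facts control this norm.

First, let $c'\ne c_l$ be a root and $x$ a real number. By the binomial series, multiplication by $(t-c')^{\pm x}$ increases $\mathcal N$ by a factor of at most $(2\max\{|c'-c_l|,|c'-c_l|^{-1}\})^{|x|}$. It therefore also decreases $\mathcal N$ by at most this factor.

Second, a derivative of order $h\ge1$, divided by $h!$, multiplies $\varphi_i$ by $\binom{i-\zeta}{h}$. Suppose that $\alpha$ is at distance $\vartheta>0$ from $\mathbb Z$. If $h_1$ factors in the numerator of this binomial coefficient are positive and $h_2$ are negative, then their product has magnitude at least $\vartheta^2h_1!\,h_2!/h^2$. Hence
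\[
\Big|\binom{i-\zeta}{h}\Big|\ge\vartheta^22^{-h}h^{-2}\ge\vartheta^28^{-h}.
\]
The operators \eqref{eq:op} have total order at most $C_Rn$, and the last derivative has order $\nu+d$. The power $\alpha+\tilde k$ that remains in $\widetilde F$ involves only the roots of $q_l$. Together, the two facts give
\begin{equation}\label{eq:lower}
\mathcal N(\tilde v)\ge e^{-C_Rn-C_0d}\mathcal N(v).
\end{equation}
If $\alpha$ is an integer and $n=1$, track $|\varphi_0|$ instead of $\mathcal N$. The first fact still holds, and $|\binom{-\zeta}{h}|\ge1$ because $\zeta\ge1$. Since $v$ is constant and $|\tilde v(c_l)|\le\mathcal N(\tilde v)$, we again obtain \eqref{eq:lower}.

Finally, $\|v\|_\Delta\le(2/\varrho)^n\mathcal N(v)$. Cauchy's estimate and \eqref{eq:growth} give
\[
\mathcal N(\tilde v)\le(1+\deg\tilde v)\|\tilde v\|_2\le(1+\deg\tilde v)(4/\Delta)^{\deg\tilde v}\|\tilde v\|_{\Delta/2}.
\]
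Combining these bounds with \eqref{eq:upper} and \eqref{eq:lower} proves \eqref{eq:claim}.

\emph{Step 3: all BSs, and finitely many positions.} Put $A'=A+1$ and choose the constants in the following order:
\begin{enumerate}
\item $\Delta=(r/2)e^{-(A'+5)/\gamma}$.
\item $R\ge2$ so large that $C_0(A'+5)/\ln R\le\delta/4$. Put $d=\lceil(A'+5)\ln M/\ln R\rceil$.
\item $\varepsilon\le\gamma$ so small that $C_R\varepsilon\le\delta/4$ and $\varepsilon\ln(R/\Delta)\le1$.
\end{enumerate}
For a polynomial $P$ of degree less than $m$, Lagrange interpolation gives
\begin{equation}\label{eq:lagr}
\|P\|_\Delta\le\frac{(4m)^{m-1}}{(m-1)!}\max_i|P(t_i)|\le11^m\max_i|P(t_i)|.
\end{equation}
The choice of $\gamma$ ensures that $11^m\le11M^{\delta/4}$.

Let $\mathcal G\subset\mathbb R^m$ be the $n$-dimensional space of vectors $(f_l(t_i)v(t_i))_i$, with $v$ a real polynomial of degree less than $n$. We show that, for large $M$ and all $\vect g,\vect g_j\in\mathcal G$,
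\begin{equation}\label{eq:ridge}
\Big\|\vect g-\sum_{j\ne l}\vect D_j\vect g_j\Big\|^2+M^{-2A'}\sum_{j\ne l}\|\vect g_j\|^2\ge M^{-2\delta}\|\vect g\|^2.
\end{equation}
We may assume that $\|\vect g\|=1$ and $\|\vect g_j\|\le M^{A'}$ for all $j$. Let $v$ and $v_j$ be the corresponding polynomials. The vector in the first norm consists of the values $F(t_i)$ of
\[
F=f_lv-\sum_{j\ne l}f_jv_j.
\]
Since $1\le f_l(t_i)\le r^{-\kappa}$, we have $\|v\|_\Delta\ge r^\kappa/\sqrt m$. By \eqref{eq:growth} and \eqref{eq:lagr}, the norms $\|v\|_R$ and $\|v_j\|_R$ are at most $M^{A'+2}$.

On $|t|\le|c_j|/2$ we have $|f_j|\le2^\kappa|c_j|^{-\kappa}$, and these bounds have a uniformly bounded sum over $j$. Thus $F$ is analytic on $|t|\le r/2$ and bounded there by $CM^{A'+2}$. By the choice of $\Delta$, its Taylor polynomial of degree $m-1$ approximates it within $M^{-2}$ on $|t|\le\Delta$. Then \eqref{eq:lagr} gives
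\[
\|F\|_\Delta\le11^m\big(\max_i|F(t_i)|+M^{-2}\big)+M^{-2}.
\]
The terms with $j\notin J\cup\{l\}$ have $|c_j|\ge2R$. Their sum is therefore analytic on $|t|\le R$ and bounded there by $CM^{A'+2}$. By the choice of $d$, this sum is within $M^{-2}$ of a polynomial of degree less than $d$ on $|t|\le\Delta$. Now \eqref{eq:claim} gives
\[
\|F\|_\Delta\ge M^{-\delta/2}/(C\sqrt m)-M^{-2}.
\]
The last two displays imply that $\max_i|F(t_i)|\ge M^{-\delta}$ for large $M$, which proves \eqref{eq:ridge}.

\emph{Step 4: the matrices.} Let the columns of $\vect G_0$ be an orthonormal basis of $\mathcal G$, and define
\[
\boldsymbol\Lambda=\vect I+M^{2A'}\sum_{j\ne l}\vect D_j\vect G_0\vect G_0^{\Tt}\vect D_j,\qquad\boldsymbol\Gamma=\vect G_0^{\Tt}\boldsymbol\Lambda^{-1}\vect G_0.
\]
The minimum over $(\vect g_j)$ of the left side of \eqref{eq:ridge} is $\vect g^{\Tt}\boldsymbol\Lambda^{-1}\vect g$. Hence $\boldsymbol\Gamma\succeq M^{-2\delta}\vect I$. The matrix $\vect B=\boldsymbol\Lambda^{-1}\vect G_0\boldsymbol\Gamma^{-1}$ satisfies
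\[
\vect B^{\Tt}\vect G_0=\vect I,\qquad\vect B^{\Tt}\boldsymbol\Lambda\vect B=\boldsymbol\Gamma^{-1}\preceq M^{2\delta}\vect I.
\]
Its singular values thus lie in $[1,M^\delta]$, and $\|\vect B^{\Tt}\vect D_j\vect G_0\|\le M^{\delta-A'}\le M^{-A}$. Take a thin singular value decomposition $\vect B=\boldsymbol\Phi\boldsymbol\Xi\vect V^{\Tt}$ and put $\vect G=\vect G_0\vect V$. Then
\[
\boldsymbol\Phi^{\Tt}\vect G=\boldsymbol\Xi^{-1},\qquad\boldsymbol\Phi^{\Tt}\vect D_j\vect G=\boldsymbol\Xi^{-1}\vect V^{\Tt}\vect B^{\Tt}\vect D_j\vect G_0\vect V,
\]
which gives \eqref{eq:sep}.

\medskip
\textbf{Proof of Theorem~\ref{thm:ach}:}
Fix $\delta\in(0,\frac12)$ and put
\[
Q=\lceil1/\delta\rceil,\qquad w=\lceil M^{2/(\kappa-2)}\rceil,\qquad A=3+\frac8{\kappa-2}.
\]
Then $w^{2-\kappa}\le M^{-2}$ and $w^4M^{-A}\le CM^{-3}$. The parameter $\gamma\le\delta/10$ of Lemma~\ref{lem:sep} is chosen in Step 5. Distribute the labels so that, in every cell and class, each label is held by at least $\lfloor K/(QT^2)\rfloor$ UEs. Time is divided into blocks of $N$ frames, and all random choices are renewed in each block.

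\emph{Step 1: clusters.} Lay a square grid of side $w^2$ over the plane, with a uniformly random shift. Cells whose BS is within distance $w$ of a grid line are silent. The remaining cells in each square form a cluster of at most $Cw^4$ cells. Each cell belongs to a cluster with probability $(1-2/w)^2\to1$, and BSs in different clusters are at least $w$ apart.

\emph{Step 2: superframes.} Each cluster draws $\lfloor N/|\Omega|\rfloor$ independent superframes. Each has a uniform offset $\chi_0$ and independent tuples from Lemma~\ref{lem:sep}. Put $n_u=n$ if the tuple is $n$-separating, and $n_u=0$ otherwise. In cells for which $M$ is not yet large enough for the lemma, use $m$ copies of one random position and $n_u=0$.

Partition the positions of each cell into bins on which every relative gain varies by at most $M^{-A}$. By (A1), these gains are uniformly Lipschitz, so the number of bins is bounded uniformly over cells. The \emph{type} of a frame is the vector of bins occupied by the UEs of the cluster. Each arriving frame is used as the first unused virtual frame of the same type. If there is none, the cluster is silent in that frame. This assignment is causal. A superframe is \emph{complete} if all its virtual frames are used.

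A uniformly chosen virtual frame has the same law as an actual frame. For each type, the expected number of virtual frames is therefore at most that of actual frames. For fixed $M$, both counts have standard deviation $O(\sqrt N)$. The expected number of incomplete superframes is thus $O(\sqrt N)$, uniformly over clusters. We take $N=N(M)$ so large that the resulting rate loss and the rounding in $\lfloor N/|\Omega|\rfloor$ are negligible.

\emph{Step 3: data.} Consider one of the real channels in Lemma~\ref{lem:eff}, one superframe, and the UEs of the corresponding class. All data symbols are independent $\mathcal N(0,1)$ variables.

In the UL, UE $u$ takes a symbol vector $\vect X_u$ indexed by $\Omega_u$. Its values $\xi_u$ over the virtual frames are the entries of $\bar{\vect G}_u\vect X_u/\ln M$, clipped to $[-\frac12,\frac12]$. BS $j$ collects its outputs \eqref{eq:ul} and applies $\bar{\boldsymbol\Phi}^{\Tt}$.

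In the DL, BS $l$ takes a vector $\vect X_l$ that has symbols on the sets $\Omega_u$ of its UEs in the class, and zeros elsewhere. Its values $s_l$ are the entries of $\bar{\boldsymbol\Phi}\vect X_l$. UE $u$ collects its outputs \eqref{eq:dl} and applies $\bar{\vect G}_u^{\Tt}$.

The rows of a matrix with orthonormal columns have norm at most $1$. Thus $\E s_l^2\le1$, and the clipping error has mean square at most $Ce^{-(\ln M)^2/8}$ per entry.

\emph{Step 4: errors.} Condition on the state, and suppose that the superframe is complete. The sets $\Omega_u$ within one cell and class are disjoint. By Lemma~\ref{lem:align} and its transpose, each desired symbol therefore appears alone in one filter output. Its gain is at least $M^{-\delta}/\ln M$.

The filters do not increase norms. At a BS, the remaining terms have the following root mean square norms, in units of $\sqrt{|\Omega|}$:
\begin{itemize}
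\item The noise of Lemma~\ref{lem:eff} contributes at most $CK/\sqrt M$.
\item Other clusters contribute at most $CKw^{2-\kappa}$, by \eqref{eq:tail}.
\item Other cells of the cluster contribute at most $CKw^4M^{-A}$, by Lemma~\ref{lem:align}.
\item The difference between actual and virtual gains contributes at most $CKw^4M^{-A}$.
\item Clipping contributes at most $CKe^{-(\ln M)^2/16}$, by \eqref{eq:tail}.
\end{itemize}
By Minkowski's inequality, the total mean square error is at most $C|\Omega|K^2/M$. At a UE, the noise contributes at most $C\sqrt{K/M}$, the next three bounds hold without the factor $K$, and there is no clipping. Summing over the UEs of a cell gives the same total.

After division by the gains, the estimates of a cell's symbols have, in either direction, a total mean square error of at most $|\Omega|\mathcal E$, where
\[
\mathcal E=CK^2M^{2\delta-1}\ln^2M.
\]

\emph{Step 5: rates.} Suppose that the cell has $\psi|\Omega|$ symbols in this superframe and real channel. Independent $\mathcal N(0,1)$ symbols that are estimated with mean square errors $\epsilon_i$ yield a mutual information of at least $\sum_i\frac12\log_2(1/\epsilon_i)$. Apply this to each UE and use Jensen's inequality. The sum over the UEs, per virtual frame, is at least
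\[
\frac\psi2\log_2\frac\psi{\mathcal E}\ge\frac\psi2\big(1-2\delta-o(1)\big)\log_2M-1.
\]
These mutual informations are achievable. Indeed, let every UE have independent i.i.d.\ Gaussian codebooks for the two directions. Each block consumes a fixed number of code symbols, and the state determines which of them are sent. Each link is then memoryless from block to block, with the state known to its receiver, and the random coding theorem applies.

It remains to bound $\E\psi$. Draw $\omega$ uniformly from $\Omega$. Since $\chi_0$ is uniform, $\chi(\omega)$ is uniform and independent of $\omega$ and the tuples. For a fixed cell and large $M$, the events $\{\omega_u\le n_u\}$ are independent, and each has probability at least $r^3n/(8m)$. A UE is selected whenever $\chi(\omega)\ne0$ and one of these events occurs among the UEs with label $\chi(\omega)$. Hence
\[
\E\psi\ge\Big(1-\frac1Q\Big)\bigg(1-\exp\Big(-\frac{r^3n}{8m}\Big\lfloor\frac K{QT^2}\Big\rfloor\Big)\bigg).
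\]
If $\kappa$ is not an even integer, take $\gamma=\delta/10$. Then $n/m\to\varepsilon/\gamma>0$, and the exponential vanishes as $K\to\infty$. If $\kappa$ is an even integer, then $n=1$ and $K\ge\ln M$, so that $\liminf K/m\ge1/\gamma$. Choose $\gamma$ so small that the exponential is eventually at most $\delta$. In both cases, $\liminf\E\psi\ge(1-\delta)^2$.

Each real channel thus delivers at least $\frac12\big((1-2\delta)(1-\delta)^2-o(1)\big)\log_2M$ bits per frame in every cell. A frame of $S$ symbols contains $T^2$ such channels in the UL and $2T(S-T)$ in the DL.

Finally, enumerate the cells. Use the scheme with $\delta=1/i$, $i\ge3$, for $M_i\le M<M_{i+1}$, where $M_i$ is so large that the $o(1)$ terms of the first $i$ cells are below $1/i$ for all $M\ge M_i$. This gives the lower limits in \eqref{eq:main}, and Theorem~\ref{thm:conv} gives the matching upper limits.

\end{document}
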